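\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Analytic suppression exponent for soliton--antisoliton
production at all collision energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate analytically the exponent suppressing inclusive
production of a soliton--antisoliton pair in two--particle collisions.
The model is the weakly coupled sine--Gordon theory, with
integrability broken in the lowest order by a second scalar field. The
sum over all accompanying particles reduces to a one--dimensional
minimization problem. We show that the exponent decreases from $42.85$
at threshold to $41.07$ at an energy of $2.654$ soliton masses and is
exactly constant above this energy. No extrapolation in the number of
colliding particles is needed.
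\end{abstract}

\maketitle

How often does a collision of two elementary particles create a
soliton--antisoliton (SA) pair? General
arguments~\cite{Drukier,Zakharov} suggest that at small coupling $g$
the inclusive probability has the form
\begin{equation}
\label{P}
{\cal P}(E)\sim \e^{-F(E)/g^2}\;,
\end{equation}
but they do not determine the function $F$ of the collision energy
$E$. The best available calculation is due to Demidov and
Levkov~\cite{DL1,DL2}. They solved semiclassical equations numerically
for $N\gg1$ colliding particles in a $(1+1)$--dimensional model.
Assuming the Rubakov--Son--Tinyakov (RST) conjecture~\cite{RST}, they
extrapolated to $g^2N=0$ and obtained $F(E)$ with $5\%$ accuracy in a
finite range of energies. It turned out to be nearly flat. An exactly
constant exponent above some energy $E_{rt}$ was proposed for induced
tunneling in Ref.~\cite{Voloshin}, derived in a model with boundary
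interaction~\cite{LS}, and found numerically for false vacuum
decay~\cite{DL3}. For SA pairs it has remained an expectation.
Analytic work on soliton pair creation has addressed exclusive
amplitudes~\cite{PR}.

In this Letter we find the inclusive exponent analytically, at all
$E$, in the model
\begin{equation}
\label{S}
S=\frac1{g^2}\int d^2x\left[\tfrac12(\partial\phi)^2
-m^2(1-\cos\phi)\right]
+\int d^2x\left[\tfrac12(\partial\chi)^2-\tfrac12m_\chi^2\chi^2
+\lambda :\!\chi^2\!:\cos\phi\right].
\end{equation}
To our knowledge this is the first such result for SA pairs. We work
directly with two initial particles, locate the global optimum among
the final states, and derive the plateau at $E\ge E_{rt}$.

At $\lambda=0$ the model is integrable and collisions create nothing.
We keep the leading, order $\lambda^2$, term of the probability. Then
we send $g\to0$ at fixed $E/M$, where $M\approx 8m/g^2$ is the soliton
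mass and $m_\chi\sim m$. The final states contain one SA pair and any
number of other particles. For $\chi\chi$ collisions the amplitude is
proportional to the matrix element of $\cos\phi$ between the vacuum
and the final state. Collisions of $\phi$--quanta, which we call
mesons, are considered at the end.

To state the result, define
\[
(k*w)(x)=\int\frac{dx'\;w(x')}{2\pi\cosh(x-x')}\;,\qquad
h(u)=\frac{\pi^2}{6}-\Li(\e^{-u})\;.
\]
Integrals without limits run over the real line. The function $h$ is
increasing and concave, with $h(0)=0$ and $h'(u)=-\ln(1-\e^{-u})$. We
will show that
\begin{gather}
\label{main}
F(E)=\min\big\{\Phi[w]\;:\;w\ge0,\;\;{\cal E}[w]\le E\big\}\;,\qquad
{\cal E}[w]=2M+\frac{M}{2\pi}\int dx\,w\cosh x\;,\\
\label{Phi}
\Phi[w]=\frac4\pi\int dx\,\big[4h(U)-h(w)\big]\;,\qquad
U=2\ln\coth\frac{|x|}2+k*w\;.
\end{gather}
Here $w$ is proportional to the rapidity distribution of the emitted
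mesons. The exponent strictly decreases for $2M\le E\le E_{rt}$, and
\begin{equation}
\label{numbers}
F(2M)=\frac{112\,\zeta(3)}{\pi}\approx42.85\;,\qquad
F(E)=F_{min}\approx41.07\quad\mbox{for all}\quad
E\ge E_{rt}\approx2.654\,M\;.
\end{equation}
The threshold value also follows from the known two--soliton form
factor. Exact expressions for $E_{rt}$ and $F_{min}$ are given in
Eqs.~(\ref{eigen}), (\ref{periods}) and (\ref{Fmin}). We derive
Eq.~(\ref{main}) by evaluating exact formulas to leading semiclassical
order, without rigorous bounds on the remainders. Its subsequent
analysis involves no approximation.

The first difficulty is that the relevant final states contain
$n\sim1/g^2$ mesons. Their matrix elements are fixed by the form
factor bootstrap~\cite{KW,Smirnov}, but the general
solutions~\cite{Lukyanov,BK} are alternating sums of $2^n$ contour
integrals. We begin by removing the integrals.

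Let $\eps=\pi g^2/(8\pi-g^2)\approx g^2/8$ and $\nu=(\pi+\eps)/2$. The
neutral particles of the sine--Gordon theory are breathers with masses
$2M\sin(j\eps/2)$, $j<\pi/\eps$; the meson has $j=1$. Define
\[
f(\theta)=1+\frac{i\sin\eps}{\sinh\theta}\;,\qquad
t(\theta)=\frac{\e^\theta-\e^{-i\nu}}{\e^\theta-\e^{i\nu}}\;.
\]
A meson scatters with amplitude $f(\theta)/f(\theta+i\pi)$ off another
meson and with amplitude $t(\theta)/t(\theta+i\pi)$ off a soliton or
antisoliton~\cite{ZZ}. For an SA pair with rapidities
$\beta_1,\beta_2$ and mesons with rapidities $\theta_1,\dots,\theta_n$
we set $\beta=\beta_1-\beta_2$, $\theta_{ij}=\theta_i-\theta_j$, and
\[
W_0(\theta)=t(\theta-\beta_1)\,t(\theta-\beta_2)\;,\qquad
W(\theta)=W_0(\theta)\prod_j f(\theta-\theta_j)\;.
\]
The form factor of $\e^{i\phi}$ for the pair alone is
known~\cite{KW,Smirnov,Lukyanov}. With $\xi=\eps/\pi$, and up to a
constant of power order in $g$, it is
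\begin{equation}
\label{A0}
{\cal A}_0=\frac{\e^{\pm(\beta-i\pi)/2\xi}\,\sinh\beta}
{\sinh[(\beta-i\pi)/\xi]}\,
\exp\int_0^\infty\frac{dq}{q}\,
\frac{\sinh^2(q+iq\beta/\pi)\,\sinh(\xi q-q)}
{\sinh2q\,\cosh q\,\sinh\xi q}\;,
\end{equation}
where the sign distinguishes the two orderings of the pair. We claim
that the form factor with $n$ additional mesons is
\begin{gather}
\label{An}
{\cal A}_n={\cal A}_0\,\frac{P_n}{P_0}\,{\cal N}^n\,
\prod_jZ(\theta_j)\prod_{i<j}R(\theta_{ij})\;K(1)\;,\\
\label{K}
K(z)=\sum_{I\subset\{1,\dots,n\}}(-z)^{|I|}
\prod_{i\in I}W_0(\theta_i)\prod_{i\in I,\;j\notin I}f(\theta_{ij})\;.
\end{gather}
Here $P_n=\e^{\beta_1}+\e^{\beta_2}+2\sin(\eps/2)\sum_j\e^{\theta_j}$
is the total light--cone momentum in units of $M$. The standard
two--body factors $R$ and $Z$ solve
\begin{equation}
\label{RZ}
R(\theta)R(\theta+i\pi)=1/f(\theta+i\pi)\;,\qquad
Z(\theta)Z(\theta+i\pi)=1/W_0(\theta+i\pi)\;.
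\end{equation}
They tend to $1$ as $\theta\to+\infty$ and to constants as
$\theta\to-\infty$. The function $R$ has no zeros or poles for
$\eps<\mathrm{Im}\,\theta<2\pi-\eps$. For
$0\le\mathrm{Im}\,\theta\le2\pi$ the function $Z$ has no zeros, and
its only poles are at $\beta_{1,2}+2\pi i-i\nu$. Finally,
${\cal N}^2=1/[R(i\pi)\sin\eps]\approx1/\eps$.

We verify Eq.~(\ref{An}) by induction. According to the
bootstrap~\cite{Smirnov,Lukyanov,BK}, the ratio
${\cal A}_n/(\prod Z\prod R)$ is a symmetric rational function of
$\e^{\theta_j}$, bounded as $\theta_j\to\pm\infty$. Its only poles are
simple ones at $\theta_i+i\pi$ and $\beta_{1,2}+i\nu$. It is therefore
fixed by its residues and by its limit at $\theta_j\to-\infty$. The
function $P_nK(1)$ belongs to this class: the poles at $\theta_{ij}=0$
cancel by symmetry, and $K(1)=O(\e^{-\theta_j})$ as
$\theta_j\to+\infty$. Three conditions remain to be checked.

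(i) As $\theta_j\to-\infty$ we have $W_0\to\e^{-2i\eps}$ and
$Z\to\pm\e^{i\eps}$. Thus
${\cal A}_n\to\pm2i{\cal N}\sin\eps\;{\cal A}_{n-1}$. This is the
cluster property of $\e^{i\phi}$, and it fixes the sign of ${\cal N}$.

(ii) At $\theta_1=\theta_2+i\pi$ the singular terms in Eq.~(\ref{K})
have exactly one of the indices $1,2$ in $I$. Since
$f(\theta+i\pi)=f(-\theta)$, their residues sum to
$i\sin\eps\,[W(\theta_2+i\pi)-W(\theta_2)]K(1)$, where $W$ and $K$ now
refer to the other $n-2$ mesons. By Eqs.~(\ref{RZ}),
$\mathrm{Res}\,{\cal A}_n=i[1-W(\theta_2)/W(\theta_2+i\pi)]
{\cal A}_{n-2}$. This is the required annihilation pole.

(iii) At $\theta_n=\beta_1+i\nu$ the meson is absorbed by the soliton.
The residue must equal ${\cal A}_{n-1}$ with $\beta_1\to\beta_1+i\eps$,
times a coefficient independent of $n$. Only terms with $n\in I$
contribute. The identity $t(\theta)=t(\theta-i\eps)f(i\nu-\theta)$
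converts them into the shifted $K$ multiplied by
$\prod_jf(\theta_{nj})$. The product
$Z(\theta_j)R(\theta_{jn})f(\theta_{nj})$ is the shifted
$Z(\theta_j)$, since both obey the same equation and analyticity
conditions. The same holds for $\beta_2$, so it suffices to check
$n=1$. In that case the numerator of $P_1(1-W_0)$ is quadratic in
$\e^{\theta_1}$ and proportional to the invariant mass squared of the
three particles. The true numerator is also quadratic and contains the
same factor, because $\sin\phi\propto\Box\phi$ and $\cos\phi$ is
proportional to the trace of the conserved stress tensor. The
normalizations agree by (i).

This establishes Eq.~(\ref{An}). The operator $\e^{-i\phi}$ is
obtained by reversing the signs in Eq.~(\ref{A0}) and of ${\cal N}$.
Passing to $\cos\phi$ thus replaces $\e^{\pm(\beta-i\pi)/2\xi}$ by a
hyperbolic cosine or sine.

We now take the limit $\eps\to0$ at fixed $\eps n$. On the lines
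$\theta=x\mp i\pi/2$ the function $W$ tends to $X(x)^{\pm1}$, where
\begin{equation}
\label{X}
X(x)=\tanh\frac{x-\beta_1}{2}\,\tanh\frac{x-\beta_2}{2}\;\e^{-U_1(x)}\;,
\qquad U_1(x)=\sum_j\frac{\eps}{\cosh(x-\theta_j)}\;.
\end{equation}
We write $-\ln|X|=U=U_0+U_1$, where $U_0$ comes from the pair. The sum
(\ref{K}) is a hyperbolic version of a determinant known from scalar
products of Bethe states, and we adapt the Riemann--Hilbert method
used there~\cite{Kostov}. Let $\langle\dots\rangle$ be the average
over $I$ with the weights in Eq.~(\ref{K}), and put
\[
\Psi(\theta)=\Big\langle\prod_{i\in I}
\frac{\sinh(\theta-\theta_i-i\eps)}{\sinh(\theta-\theta_i)}\Big\rangle\;,
\qquad \Lambda(\theta)=\Psi(\theta)-zW(\theta)\Psi(\theta+i\eps)\;.
\]
Adding an index $j$ to $I$ multiplies the weight by
\[
-z\,\frac{\mathrm{Res}_{\theta_j}W}{i\sin\eps}\,\prod_{i\in I}
\frac{\sinh^2\theta_{ji}}
{\sinh(\theta_{ji}+i\eps)\sinh(\theta_{ji}-i\eps)}\;.
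\]
Hence the residues of $\Lambda$ at $\theta_j$ cancel. The poles at
$\theta_j-i\eps$ are removed by the zeros of $W$, so $\Lambda$ is
analytic in the strip $|\mathrm{Im}\,\theta|\le\pi/2$.

The edges of this strip are far from the $\theta_j$, and to leading
order $\Lambda=(1-zW)\Psi$ on them. Since $\Psi$ has period $i\pi$, we
obtain the scalar factorization problem
\[
\frac{\Lambda(x+i\pi/2)}{\Lambda(x-i\pi/2)}=\frac{1-z/X(x)}{1-zX(x)}\;.
\]
Its index is zero for $0<z<1$. Indeed, $|X|<1$, and on the upper edge,
which passes below the poles of $W_0$, the phase of $-W$ runs between
$\pm\pi$. The way in which isolated zeros of $1-z/X$ are bypassed
affects only the phase of $K$. We integrate $\ln\Lambda$ around the
strip and use $\Psi(\pm\infty)=K(z\e^{\mp i\eps})/K(z)$. The real part
of the resulting identity is
\[
2\pi\eps\;z\,\partial_z\ln|K|=\int dx\,
\ln\left|\frac{1-z/X}{1-zX}\right|\;.
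\]
Since $K(0)=1$, we find
$2\pi\eps\ln|K(1)|=\int dx\,[\Li(X)-\mathrm{Re}\,\Li(1/X)]$. The
inversion formula for the dilogarithm then gives
\begin{equation}
\label{Kas}
\ln|K(1)|^2=-\frac2{\pi\eps}\int dx\left[\frac{\pi^2}6-\Li(X)\right]
+\frac1{2\pi\eps}\int dx\,U^2+\frac{\pi|\beta|}{2\eps}\;.
\end{equation}
The last term comes from the interval between $\beta_1$ and $\beta_2$,
where $X<0$.

The other factors in Eq.~(\ref{An}) cancel the last two terms. First,
the limit $\xi\to0$ of Eq.~(\ref{A0}) yields
\[
\ln|{\cal A}_0|^2=-\frac\pi\eps\int_0^\infty\frac{dq}{q^2}
\tanh^2\!q\,\cos^2\frac{q\beta}\pi-\frac{\pi|\beta|}{2\eps}
=-\frac1{2\pi\eps}\int dx\,U_0^2-\frac{\pi|\beta|}{2\eps}\;.
\]
Here we used Parseval's identity and the Fourier transform
$(\pi/\omega)\tanh(\pi\omega/2)$ of $\ln\coth|x/2|$. Second, $k$ is
the Poisson kernel on the middle line of the strip
$\pi/2<\mathrm{Im}\,\theta<3\pi/2$. Equations (\ref{RZ}) therefore
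give, at real arguments,
\[
\ln|Z|=-k*U_0+O(\eps)\;,\qquad
\ln|fR|=-\eps\,k*(1/\cosh)+O(\eps^2)\;.
\]
Summed over the mesons, these contribute
$-\int dx\,(2U_0U_1+U_1^2)/(2\pi\eps)$ to $\ln|{\cal A}_n|^2$. Third,
by the Cauchy identity the remaining factor
${\cal N}^{2n}\prod_{i<j}|f(\theta_{ij})|^{-2}$ equals
$\det[1/\sin(\eps-i\theta_{ij})]$ up to a factor of order one.

A breather of index $j$ is a string of $j$ mesons whose rapidities are
spaced by $i\eps$. Its squared form factor is the iterated residue of
the analytically continued $|{\cal A}_n|^2$ at these spacings. The
poles occur only in the Cauchy determinant, and the residues are
smaller Cauchy determinants. Thus, for breathers with real rapidities
$\theta_a$ and parameters $\mu_a=j_a\eps/2$,
\begin{gather}
\label{excl}
|{\cal A}|^2\simeq
\det_{a,b}\left[\frac1{\sin(\mu_a+\mu_b-i\theta_{ab})}\right]
\exp\left\{-\frac2{\pi\eps}\int dx
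\left[\frac{\pi^2}6-\Li(X)\right]\right\},\\
\notag
U_1(x)=\sum_a\ln
\frac{\cosh(x-\theta_a)+\sin\mu_a}{\cosh(x-\theta_a)-\sin\mu_a}\;,
\end{gather}
where $X$ is given by Eq.~(\ref{X}) and $\simeq$ means equality of the
leading exponents. This formula covers every final state of our
process.

Two checks test the asymptotics of $K$. Form factors without solitons
have the same structure with $W_0=\e^{2i\eps}$~\cite{Lukyanov,BK}, so
Eq.~(\ref{excl}) applies to them with $X=\e^{-U_1}$. For
$1\ll n\ll1/\eps$ slow mesons one has $U_1=n\eps/\cosh x$ and
$h(U_1)\approx U_1(1-\ln U_1)$. Then
$|{\cal A}|^2\simeq(n!)^2(g^2/32)^n$. This is the tree--level
threshold result generated, by Brown's method~\cite{Brown}, by the
solution $\phi=4\arctan(ga\,\e^{imx^0}/\sqrt{32})$. In the opposite
regime take the heaviest breather, $\mu\to\pi/2$, which contains
$\pi/\eps$ mesons. It has $X=\tanh^2(x/2)$, the same as an SA pair at
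rest. Equation (\ref{excl}) then gives
$\exp[-14\zeta(3)/\pi\eps]$, in agreement with the residue of the
exact expression (\ref{A0}) at the pole closest to threshold.

The second difficulty is the sum over final states, in which bound
states contribute to the leading exponent. All terms of this sum are
positive. We first sum over light breathers, $\mu_a\ll1$, giving each
constituent meson a fugacity $y(\theta)<1$. With the measure
$d\theta/2\pi$ per breather, the determinants in Eq.~(\ref{excl}) add
up to a Fredholm determinant $\Xi[y]$, as they do for the attractive
Bose gas~\cite{KPZ}. The representation
$1/\sin a=\int dp\,\e^{-pa}/(1+\e^{-\pi p})$ shows that its kernel is
positive and has rank one in the breather indices at each $p$. Typical
values of $p$ are of order $1/\eps$, so the Szeg\H{o} formula applies:
\[
\ln\Xi[y]\approx\int\frac{d\theta\,dp}{2\pi}\,
\ln\Big[1+\sum_{j}\frac{y^j\,\e^{-j\eps p}}{1+\e^{-\pi p}}\Big]
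\approx\frac1{2\pi\eps}\int d\theta\,\Li(y)\;.
\]
The density of constituent mesons is therefore $w/(2\pi\eps)$ with
$w=-\ln(1-y)$. They give $U_1=k*w$ and carry energy ${\cal E}[w]-2M$.
By Legendre transformation and the identity $\Li(y)-w\ln y=h(w)$, the
states with a given density have total weight
$\exp[\int d\theta\,h(w)/(2\pi\eps)]$. Using $1/\eps\approx8/g^2$, we
obtain the exponent
\begin{equation}
\label{cost}
\frac4\pi\int dx\left\{4\Big[\frac{\pi^2}6-\Li(X)\Big]-h(w)\right\}.
\end{equation}
Heavy breathers, $\mu_a\sim1$, are finite in number because of the
energy constraint. They add no entropy, since the determinant of a
positive matrix is at most the product of the determinants of its
diagonal blocks. They do contribute to $X$.

We next minimize Eq.~(\ref{cost}) over the motion of the solitons and
over heavy breathers. Since $\Li$ is increasing, the exponent cannot
grow when we replace $X$ by $|X|$ and then remove the heavy breathers.
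The integrand becomes $4h(U)-h(w)$ with $U=U_0+k*w$.

Now set $\beta_1=\beta_2=0$ and replace $w$ by its even decreasing
rearrangement. Call the new potential $U^*$. This operation preserves
$\int h(w)$ and $\int U$ and does not increase the energy. The
Hardy--Littlewood and Riesz inequalities~\cite{LL} give
$\int_DU\le\int_{-|D|/2}^{|D|/2}U^*$ for any set $D$. Consequently
$\int(U-u)_+\le\int(U^*-u)_+$, or equivalently
$\int\min(U,u)\ge\int\min(U^*,u)$, for all $u>0$. Since
$h(U)=\int_0^\infty du\,|h''(u)|\min(U,u)$, we conclude that
$\int h(U)\ge\int h(U^*)$.

Thus no state of energy $E$ has an exponent below the right--hand side
of Eq.~(\ref{main}). Conversely, any even $w$ with ${\cal E}[w]<E$ can
be brought to energy $E$ by adding a density $\delta w\propto\e^{-L}$
on $L<|x|<L+1$. By subadditivity of $h$ this raises $\Phi$ by at most
$(16/\pi)\int h(k*\delta w)=O(L\e^{-L})$, which vanishes as
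$L\to\infty$. This completes the derivation of Eq.~(\ref{main}). From
now on $U_0=2\ln\coth|x/2|$ and $X=\e^{-U}$. At threshold $w=0$, and
Eq.~(\ref{Kas}) with $K=1$ gives $4\int h(U_0)=\int U_0^2=28\zeta(3)$.
This is the first of Eqs.~(\ref{numbers}).

The minimum in Eq.~(\ref{main}) is attained. Indeed, an even
decreasing minimizing sequence obeys $w\le\mathrm{const}/\sinh|x|$ and
has a pointwise convergent subsequence. The integral of $h(w)$
converges by dominated convergence, and Fatou's lemma applies to $U$,
$\int h(U)$ and ${\cal E}$. For $E>2M$ a minimizer is positive because
$h'(0)=\infty$. Varying it, we find
\begin{equation}
\label{EL}
\ln y=4\,k*\ln(1-X)-\tau\cosh x\;,\qquad
\ln X=-U_0+k*\ln(1-y)\;.
\end{equation}
Here $y=1-\e^{-w}$, and the Lagrange multiplier $\tau\ge0$ vanishes if
${\cal E}[w]<E$.

Let us show that the energy of the minimizers stays bounded as
$E\to\infty$. All constants $C_i$ below are independent of $E$. The
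kernel $k$ has integral $1/2$, so Jensen's inequality gives
$h(U)\ge k*h(w)$ and $\int h(w)\le2\int h(U)$. Combining this with
$\Phi[w]\le\Phi[0]$, we get $\int h(U)\le2\int h(U_0)$. As $U$
decreases with $|x|$, it tends to zero at infinity uniformly in $E$.
The same is true of $V=2k*(1-X)$, which is also uniformly bounded away
from $1$.

Jensen's inequality in the first of Eqs.~(\ref{EL}) gives $y\le V^2$.
Hence $w\le C_1V^2$ and $V\le2k*U_0+2C_1\,k*k*V^2$. We integrate the
last inequality against $\cosh(3x/4)$, an eigenfunction of the
convolution with $k$:
\[
\int dx\,V\cosh\frac{3x}4\le C_2+C_3\int dx\,V^2\cosh\frac{3x}4\;.
\]
Both integrals are finite because ${\cal E}[w]$ is finite. Outside a
fixed interval $C_3V<1/2$, and that part of the right--hand side can
be absorbed in the left. So the left--hand side is uniformly bounded.
Monotonicity of $V$ then implies $w\le C_4\e^{-3|x|/2}$, which bounds
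${\cal E}[w]$. Therefore $\tau=0$ at all sufficiently large $E$.

At $\tau=0$ Eqs.~(\ref{EL}) can be solved exactly. Consider any even
solution of finite energy, and put $s={\cal E}[w]/M$ and $v=y^{1/4}$.
The second equation continues $X$ to the strip
$|\mathrm{Im}\,\theta|\le\pi/2$. There $|X|<1$, and the only zero of
$X$ is a double zero at the origin. The first equation then continues
$v$, without zeros, to $|\mathrm{Im}\,\theta|\le\pi$. The poles of $k$
give
\begin{equation}
\label{Y}
v(\theta+\tfrac{i\pi}2)\,v(\theta-\tfrac{i\pi}2)=1-X(\theta)\;,\qquad
X(\theta+\tfrac{i\pi}2)\,X(\theta-\tfrac{i\pi}2)=1-v(\theta)^4\;.
\end{equation}
In particular, $v(\pm i\pi/2)=1$. As $\mathrm{Re}\,\theta\to+\infty$,
Eqs.~(\ref{EL}) imply $v^2\approx1-X\approx2s\,\e^{-\theta}$.

Up to signs, Eqs.~(\ref{Y}) are the affine cluster recurrence of type
$(1,4)$, which is known to be linearizable~\cite{cluster}. Writing
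$v_\pm=v(\theta\pm i\pi)$ and eliminating $X$, we get
$v_++v_--vv_+v_-=v^3$. Multiplication by $1-vv_\mp$ shows that
\begin{equation}
\label{J}
\frac{v_++v_-}{v}=\frac{v^2-v_-^2}{1-vv_-}
=\frac{v^2-v_+^2}{1-vv_+}\equiv J(\theta)\;.
\end{equation}
The second equality means that $J(\theta+i\pi)=-J(\theta)$. In the
strip $0\le\mathrm{Im}\,\theta\le\pi$ the denominator
$1-vv_-=X(\theta-i\pi/2)$ has only a double zero at $i\pi/2$. The
numerator vanishes there as well, because $v$ is even. Thus
$J\cosh\theta$ is entire and periodic, and it tends to $2s$ at
infinity. We conclude that $J=2s/\cosh\theta$. After a Fourier
transform, the equation $v_++v_-=Jv$ becomes
\begin{equation}
\label{eigen}
v(\theta)=s\int\frac{d\theta'}{2\pi}\,
\frac{v(\theta')}{\cosh\frac{\theta-\theta'}2\,\cosh\theta'}\;.
\end{equation}

The operator in Eq.~(\ref{eigen}) is compact and self--adjoint with
weight $1/\cosh\theta$, and its kernel is strictly positive. Since
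$v>0$, the Perron--Frobenius theorem identifies $1/s$ as its largest
eigenvalue. Together with $v(i\pi/2)=1$, it also fixes $v$ uniquely.
The operator happens to be four times the density matrix of the ABJM
Fermi gas at level two, whose largest eigenvalue is $\e^{-E_0}$ with
$E_0=2.36237\ldots$~\cite{ABJM}. Hence
\[
E_{rt}\equiv sM=\tfrac14\,\e^{E_0}M\approx2.654\,M\;.
\]
This unique solution is the minimizer at all large $E$ and is
admissible for every $E\ge E_{rt}$. So $F$ is constant in that range.
Suppose $F$ took equal values at $E_1<E_2\le E_{rt}$. The minimizer at
$E_1$ would then be a minimizer at $E_2$ with $\tau=0$, and its energy
would be $E_{rt}>E_1$, a contradiction. Thus $F$ strictly decreases
below $E_{rt}$.

It remains to compute $F_{min}$. We first integrate Eq.~(\ref{J}) in
quadratures; related explicit eigenfunctions appear in
Ref.~\cite{MZ}. Define $A\pm iB=\e^{\pm i\pi/4}v(x\pm i\pi/2)$ and
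$\sigma=\sinh x/s$. At real $x$, Eq.~(\ref{eigen}) represents $A$ and
$B$ as integrals with the positive kernels
$\e^{\pm(x-\theta')/2}/\cosh(x-\theta')$, so $A,B>0$. Equations
(\ref{Y}) and (\ref{J}) give
\[
X=1-A^2-B^2=\sigma(A^2-B^2)\;.
\]
We may therefore set $A=\cos\gamma/\sqrt{1+\sigma}$ and
$B=\sin\gamma/\sqrt{1-\sigma}$, where $\gamma$ is imaginary for
$\sigma>1$. The function
\[
\Gamma(x)\equiv\sqrt{1-\sigma^2}\;\gamma'
=(1-\sigma^2)(AB'-BA')-\sigma'AB
\]
is analytic for $|\mathrm{Im}\,x|\le\pi/2$ and grows at most as
$\e^{|x|}$. Using $v(v_++v_-)'-v'(v_++v_-)=J'v^2$ and then
Eq.~(\ref{J}), we obtain
\[
\Gamma(\theta+\tfrac{i\pi}2)-\Gamma(\theta-\tfrac{i\pi}2)
=\frac{i\tanh\theta}{2J}\left[(J^2+2)v^2-v_+^2-v_-^2\right]
=i\tanh\theta\;.
\]
So $\pi\Gamma-x\coth x$ is entire with period $i\pi$. Its growth is
slower than $\e^{2|x|}$, and hence it is a constant, which we call
$-c$.

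The angle $\gamma$ equals $\pi/4$ at $x=0$ and vanishes at the point
$x_0$ where $\sigma=1$. It also vanishes as $x\to\infty$, where
$B/A\to0$. Therefore
\begin{equation}
\label{periods}
\int_0^{x_0}dx\,\frac{c-x\coth x}{\sqrt{1-\sigma^2}}=\frac{\pi^2}4\;,
\qquad
\int_{x_0}^\infty dx\,\frac{c-x\coth x}{\sqrt{\sigma^2-1}}=0\;.
\end{equation}
These conditions hold at $s\approx2.654$ and $c\approx2.460$, in
agreement with the eigenvalue quoted above.

Now we evaluate $\Phi$. Integration by parts gives
\[
\int dx\,h(U)=-\int x\ln(1-X)\,d\ln X\;,\qquad
\int dx\,h(w)=-4\int x\ln v\;d\ln(1-v^4)\;.
\]
In the second integral we substitute Eqs.~(\ref{Y}) and shift the
contours by $\mp i\pi/2$. No pole is met, since
$\ln v(\pm i\pi/2)=0$. The terms proportional to $x$ cancel in $\Phi$,
leaving
\[
F_{min}=-32\int_{x>0}\arg v(x+\tfrac{i\pi}2)\;d\ln X
=64\iint\frac{dA\,dB}{1-A^2-B^2}\;.
\]
The double integral covers the region between the diagonal $A=B$ and
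the curve $(A(x),B(x))$, $x>0$.

In the coordinates $(\sigma,\gamma)$ the measure is
$d\sigma\,d\gamma/(2\sigma\sqrt{1-\sigma^2})$. Each line of constant
$\sigma$ enters the region at $A=B=1/\sqrt2$, where
$\gamma=\frac12\arccos\sigma$, and leaves it through the curve. Thus
\[
F_{min}=32\int_0^\infty d\sigma\,
\frac{\frac12\arccos\sigma-\gamma}{\sigma\sqrt{1-\sigma^2}}\;.
\]
We integrate by parts, using the primitives
$-\mathrm{arccosh}(1/\sigma)$ for $\sigma<1$ and $-\arcsin(1/\sigma)$
for $\sigma>1$. The term with $\arccos\sigma$ contributes $-32G$ and
$+32G$ in the two ranges, where $G$ is Catalan's constant. The second
of Eqs.~(\ref{periods}) allows us to replace $-\arcsin(1/\sigma)$ by
$\arccos(1/\sigma)$ in the remaining integral. The result is
\begin{equation}
\label{Fmin}
F_{min}=\frac{32}\pi\int_0^\infty dx\,(c-x\coth x)\,
\frac{\mathrm{arccosh}(1/\sigma)}{\sqrt{1-\sigma^2}}\approx41.07\;,
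\end{equation}
where the last factor stands for
$\arccos(1/\sigma)/\sqrt{\sigma^2-1}$ when $\sigma>1$. This completes
the derivation of Eqs.~(\ref{numbers}). Emission of $O(1/g^2)$
particles enhances the probability exponentially, but it lowers the
exponent by only $4\%$.

We finally turn to other initial states. At order $\lambda^2$ two
colliding mesons create an SA pair while emitting two
$\chi$--particles, which may carry a negligible fraction of the
energy. The amplitude follows from Eq.~(\ref{An}) by the crossing
$\theta_j\to\theta_j+i\pi$ of two rapidities. Summing explicitly over
their membership in $I$ gives four sums of the form (\ref{K}), with
$W$ changed by factors $1+O(\eps)$. Such factors affect only the
prefactor, so the exponent is again given by Eq.~(\ref{main}). The
same argument applies to any fixed number of incoming mesons. This
agrees with the universality conjectured by RST, which we have not
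assumed.

Our calculation relies on integrability at $\lambda=0$ and does not
replace the numerical method of Refs.~\cite{DL1,DL2} for generic
potentials. We have also not treated higher orders in $\lambda$,
initial multiplicities $N\sim1/g^2$, or the channels with several SA
pairs that open at $E>4M$. Within these limits it gives the picture
anticipated from the numerical work: the solitons are created at rest,
they and the soft radiation absorb at most the energy $E_{rt}$, and a
vanishing fraction of the particles carries away the excess.

\end{document}
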